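\documentclass[twocolumn,10pt,amsmath,amssymb]{revtex4}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Z}{{\cal Z}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{A complexity dichotomy for the homogeneous six-vertex model with a
boundary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the six-vertex model on a square lattice with the same unitary weight
matrix at every vertex. The only input is a field along one boundary. We
determine, for every weight matrix, the complexity of approximating the
partition function. The problem is classically easy for free-fermion weights
and for two trivial families, and it is BQP-complete in all other cases.
Earlier completeness proofs for this model encode the computation in the bulk
of the lattice. Here the bulk is translation invariant and Yang-Baxter
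integrable, and for generic weights the boundary field may be taken inverse
polynomially close to a constant. In particular, a fixed brickwork of
$\sqrt{\rm SWAP}$ gates simulates any quantum circuit with polynomial overhead
when its first qubit alone is driven.
\end{abstract}

\maketitle

{\bf 1. Introduction.---}
Partition functions of lattice models and amplitudes of quantum circuits are
contractions of the same kind of tensor network. Results on solvability and on
computational hardness can therefore be carried between statistical mechanics
and quantum computation.

Van den Nest, D\"ur, Raussendorf and Briegel \cite{VDRB} used this
correspondence in both directions. They derived the simulability of matchgates
\cite{Valiant} from the free-fermion eight-vertex model, and they proved that
approximating the six-vertex model (6VM) with unitary, site-dependent weights
is BQP-complete. Further models were treated in \cite{DDVM}. Burkat, Strelchuk
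and Studzi\'nski \cite{BSS} recently showed that exchange weights suffice for
the 6VM, and even that suitably placed $\sqrt{\rm SWAP}$ gates are universal.

In all these proofs the computation is written into the bulk, through the
choice or the placement of the weights. The 6VM of statistical mechanics has a
single weight matrix, and is then Yang-Baxter integrable \cite{Baxter,ZDZ}.
Ref.~\cite{VDRB} asked whether such integrability can lead to classical
simulations, and noted that it often requires translational symmetry. One would
thus like to know how hard the model is when its bulk is homogeneous.

We answer this question for models whose input is a field on one boundary:
\begin{itemize}
\item[(i)] We classify all unitary six-vertex weights. Apart from free fermions
and two trivial families, which are simulable, each of them gives a
BQP-complete problem.
\item[(ii)] The proof shows that the corresponding fixed circuit is a universal
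quantum computer with polynomial overhead when one qubit is driven. No external
memory, reset or intermediate measurement is used. For generic weights the
drive can be made arbitrarily weak.
\end{itemize}

The closest earlier result that we know is due to Stephen {\it et al.}
\cite{Stephen}. They obtain efficient universality from rotations of one
boundary qubit in a kicked Ising chain, at a special point where the chain is
both Clifford and dual-unitary. Schemes for free-fermion chains
\cite{KP,Bu10} use controls on two qubits, which supply the missing
interaction. For Heisenberg chains, controllability through one spin is known
without a bound on the time \cite{Bu09}, and efficient control was not expected
\cite{KP}. Item (ii) provides efficient control for their discrete-time
version.

We use several known ideas: computation by scattering of wave packets
\cite{CGW}, shaped absorption and emission \cite{CZKM}, and a single emitter
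serving a delay line \cite{delay}. Our lattice has no built-in emitter. We make
one from a boundary bound state, and a two-particle Bethe wave function shows
that it behaves as a qubit.

\

{\bf 2. Homogeneous vertex models as driven circuits.---}
Fix a unitary matrix $w=\sum w^{ij}_{kl}\ket{ij}\bra{kl}$ with algebraic
entries, such that $w^{ij}_{kl}=0$ unless $i+j=k+l$. Put
\begin{equation}
r=|w^{01}_{01}|,\quad s=|w^{01}_{10}|,\quad
\kappa=\frac{-w^{00}_{00}w^{11}_{11}}
{w^{01}_{01}w^{10}_{10}-w^{01}_{10}w^{10}_{01}} .
\end{equation}
Then $r^2+s^2=1$ and $|\kappa|=1$. The free-fermion condition reads
$\kappa=-1$.

Consider qubits $1,\dots,N$, numbered from the top, and a circuit ${\cal C}$
with layers $t=0,\dots,M-1$. In layer $t$, the sites $j\in\{0,\dots,N\}$ with
$j\equiv t \pmod 2$ are active. An active site with $0<j<N$ is a vertex, and
applies $w$ to qubits $j,j+1$. Site $0$ applies a matrix $K_t\in U(2)$ to qubit
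$1$, and site $N$ leaves qubit $N$ idle. With $\ket\vac=\ket{0\cdots0}$, the
mapping of \cite{VDRB} identifies
\begin{equation}
\Z=\bra\vac{\cal C}\ket\vac
\end{equation}
with the partition function of the 6VM on a tilted square lattice, with all
left and right boundary spins equal to $0$. The matrix $K_t$ is the weight of a
top boundary edge, as a function of the spins on its two halves. It describes a
boundary field, which may have a transverse component. An instance consists of
$N$ and $M$ in unary and of the $K_t$, specified by angles in binary.

Our result is the following.

{\bf Theorem.} {\it (a) If $\kappa=-1$, or $s=0$, or $(r,\kappa)=(0,1)$, then
$\Z$ can be computed classically in time polynomial in the input size and the
number of digits.

(b) For every other $w$, the promise problem of deciding whether $|\Z|\geq2/3$
or $|\Z|\leq1/3$ is BQP-complete. If moreover $r\neq0$, this remains true when
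all $K_t$ satisfy $\|K_t-K_*\|\leq N^{-1/4}$, where $K_*$ is a diagonal matrix
depending only on $w$.}

For example, the exchange gate $\cos\tau+i\sin\tau\,{\rm SWAP}$ has
$r=|\cos\tau|$ and $\kappa=-e^{2i\tau}$. It falls under (b) unless $\tau$ is a
multiple of $\pi/2$.

Membership in BQP follows from the Hadamard test, as in \cite{VDRB}. For
hardness we start from a standard BQP-hard problem: given a nearest-neighbor
circuit ${\cal Q}$ over a fixed universal gate set, decide whether
$|\bra{0\cdots0}{\cal Q}\ket{0\cdots0}|$ is at least $0.9$ or at most $0.1$.
Global phases are thus irrelevant.

We may assume the normal form
\begin{equation}\label{normal}
w=\begin{pmatrix}1&0&0&0\\0&ir&s&0\\0&s&ir&0\\0&0&0&\kappa\end{pmatrix},
\end{equation}
provided that site $N$ applies a fixed phase gate
$D(\theta)=\diag(1,e^{i\theta})$. Indeed, up to a scalar, any $w$ is
(\ref{normal}) with a phase gate on each of its four legs. Collect these gates
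into $D(\alpha_\pm)$ on the edges from $(j,t)$ to $(j\pm1,t+1)$. The matrix
(\ref{normal}) commutes with $D(\chi)\otimes D(\chi)$. We may therefore insert
$D(\chi)$ on both inputs and $D(-\chi)$ on both outputs of vertex $(j,t)$, with
\[
2\chi=-(\alpha_++\alpha_-)t-(\alpha_+-\alpha_-)j .
\]
This cancels all bulk phases. Each boundary weight is multiplied on the left
and right by known phase gates whose product is independent of $t$. In
particular, closeness of all $K_t$ to one diagonal matrix is preserved.

\

{\bf 2.1. Simulable weights.---}
If $s=0$, qubits $2,\dots,N$ stay in $\ket0$ and only a product of $2\times2$
matrices has to be evaluated. If $(r,\kappa)=(0,1)$, the gate (\ref{normal}) is
a swap and the state remains a product state.

For $\kappa=-1$ we use a known extension of matchgate simulation
\cite{Valiant,JMS}. Add a qubit $0$ in the state $\ket0$ and replace each $K_t$
by
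\begin{equation}\label{aux}
\tilde K_t=I\otimes K_t^{\rm diag}+\sigma_x\otimes K_t^{\rm off},
\end{equation}
where $K_t$ has been split into its diagonal and off-diagonal parts. Each
configuration contributing to $\Z$ uses an even number of off-diagonal entries,
so the vacuum amplitude is unchanged. The gate $\tilde K_t$ preserves parity,
and both of its parity blocks have determinant $\det K_t$. Hence all gates are
now nearest-neighbor matchgates. Amplitudes of such circuits between basis
states are computable in polynomial time \cite{Valiant,VDRB}. This proves (a).

The substitution (\ref{aux}) is valid for every $w$. Part (b) therefore also
holds for a plain eight-vertex lattice in which the top row consists of
matchgates and all other vertices have weight $w$.

\

{\bf 2.2. BQP-completeness for swap-type weights.---}
We next prove (b) for $r=0$, that is, for
\begin{equation}\label{swap}
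w={\rm SWAP}\cdot\diag(1,1,1,S),\quad |S|=1,\ S\neq\pm1 .
\end{equation}
Section 3 will reduce this case to every remaining one.

Take an even number $n\geq4$ of qubits and a number of layers divisible by
$2n$. Follow the qubits along their world lines through the swaps. Label the
lines by $a\in\mathbb Z$ modulo $n$, so that line $a$ is at the top at time
$2a$. Let $\nu_a=\ket1\bra1$ on line $a$, and let $\nu$ be the total particle
number.

On its way down, line $a$ meets the lines $b=a+1,\dots,a+n-1$. The meeting
occurs at time $a+b$ and applies $S^{\nu_a\nu_b}$. Neither line visits the top
in the interval $(2a,a+b]$, so this diagonal gate can be moved to just after
$K_{2a}$. The bottom phase of line $a$ can likewise be absorbed into $K_{2a}$.
The circuit thus visits the lines cyclically, and applies to line $a$ an
arbitrary gate followed by
\[
G_a=S^{\nu_a(\nu-\nu_a)} .
\]
Some diagonal gates are dropped or added at the two ends of the circuit in this
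description. Each involves a line before its first top gate or after its last
one, so it acts trivially in the vacuum amplitude.

Call a passage through $a=0,\dots,n-1$ a round. A round with trivial top gates
equals $W=\prod_aG_a=S^{\nu(\nu-1)}$. A round with one nontrivial gate $K$, on
line $a$, equals $WA_a(K)$, where
\begin{equation}\label{dressed}
A_a(K)=S^{-\nu_a\nu_{<a}}\,K\,S^{\nu_a\nu_{<a}},\quad
\nu_{<a}=\sum_{b<a}\nu_b .
\end{equation}
For any $\eta>0$, the pigeonhole principle gives a positive integer
$m=O(1/\eta)$ with $|S^m-1|\leq\eta$. Then $\|W^m-I\|\leq n^2\eta$. Appending
$m-1$ trivial rounds therefore implements $A_a(K)$ with error $n^2\eta$.

We claim that the gates $A_a(K)$ with $a\leq3$ and $K\in SU(2)$ generate
$SU(16)$. (A related universality result for anyons is given in \cite{TBG}.)
Let $\mathfrak g$ be the complex Lie algebra that they generate. It contains
$\mathfrak{sl}(2)$ on line $0$, and all operators
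$S^{\mp\nu_{<a}}\otimes\sigma_a^\pm$, where $\sigma^+=\ket1\bra0$. Suppose that
it contains $\mathfrak{sl}(2^a)$ on the first $a$ lines. The operator
$S^{\mp\nu_{<a}}$ is not a scalar, since $S\neq1$. Its trace $(1+S^{\mp1})^a$
is nonzero, since $S\neq-1$. It thus has a component in both of the
inequivalent irreducible summands of
$\mathfrak{gl}(2^a)=\mathbb CI\oplus\mathfrak{sl}(2^a)$ under the adjoint
action. Hence $\mathfrak g\supset\mathfrak{gl}(2^a)\otimes\sigma_a^\pm$, and
commutators give $\mathfrak{sl}(2^{a+1})$. The claim follows by induction.

Restricting $K$ to a finite, inverse-closed set that generates a dense subgroup
of $SU(2)$ gives such a set for $SU(16)$. By the Solovay-Kitaev theorem
\cite{DN}, any element of $SU(16)$ is then approximated within $\epsilon$ by an
efficiently computable word of length ${\rm polylog}(1/\epsilon)$.

Encode logical qubit $i$ in the states $\ket{01},\ket{10}$ of lines $2i,2i+1$.
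As in \cite{KP}, this removes the strings in (\ref{dressed}). For a gate on
lines $2i,\dots,2i+3$, the earlier pairs contribute the constant $i$ to
$\nu_{<a}$. This only conjugates $K$ by a phase gate, which we compensate. So
every logical nearest-neighbor gate can be approximated. The gates
$A_a(\sigma_x)$, one for each pair, map the vacuum to the logical zero state
and back, up to phases. Errors add along the ideal computation. Inverse
polynomial $\epsilon$ and $\eta$ therefore give an instance of polynomial size
for which $|\Z|$ is within $0.1$ of $|\bra{0\cdots0}{\cal Q}\ket{0\cdots0}|$.
This proves (b) for $r=0$.

\

{\bf 3. Wave packets and general weights.---}
From now on $0<r<1$ and $\kappa\neq-1$. We will show that, on a large scale
$\Lambda$, the lattice simulates the model (\ref{swap}) for some $S\neq\pm1$. A
qubit of that model is the absence or presence of one particle in a wave packet
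of duration $\Lambda$. All implied constants depend only on $w$.

We use trial trajectories $\psi_t$. If $U_t$ is layer $t$, we call
$\|\psi_{t+1}-U_t\psi_t\|$ the residual at time $t$. By unitarity, the sum of
the residuals bounds the deviation from the true evolution. We call this sum
the error.

\

{\bf 3.1. Exact waves.---}
Consider one particle, just before layer $t$. For an active $j$, let $p_t(j)$
and $q_t(j)$ be its amplitudes on qubits $j$ and $j+1$. In the bulk,
\begin{equation}\label{walk}
\begin{split}
q_{t+1}(j-1)&=ir\,p_t(j)+s\,q_t(j),\\
p_{t+1}(j+1)&=s\,p_t(j)+ir\,q_t(j).
\end{split}
\end{equation}
These equations are solved by the waves $(p,q)_t(j)=\xi z^j\lambda^t$, with
$\lambda=e^{-i\omega}$, $\xi=(P,1)$ and
\begin{equation}
s(z+z^{-1})=2\cos\omega,\qquad P=\frac{ir}{\lambda z-s}.
\end{equation}
A top weight $K_t=D(\varphi)$ imposes $p_{t+1}(1)=e^{i\varphi}q_t(0)$. We
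therefore record the ratio
\[
h=p_{t+1}(1)/q_t(0)=\lambda zP .
\]
Let $\omega_c=\arccos s\in(0,\pi/2)$. There are two frequency ranges.

In the {\it gap} $|\omega|<\omega_c$ we take the decaying solution
$z=e^{-\gamma}$, $\gamma>0$. Then
$\lambda z-s=-z(s\sinh\gamma+i\sin\omega)$, and the bracket has modulus $r$.
This gives
\begin{equation}\label{hgap}
h(\omega)=-ie^{-i\phi(\omega)},\quad
\phi(\omega)=\omega+\arcsin\frac{\sin\omega}{r}.
\end{equation}
Here $\phi'>0$, and the range of $\phi$ has length $2\omega_c+\pi<2\pi$. So
$|h|=1$ and $h$ is injective in the gap. The constant top weight
$\diag(1,h(\omega))$ has a bound state of frequency $\omega$.

In the {\it band} $\omega_c<\omega<\pi-\omega_c$ we have $z=e^{\pm ik}$, with
$\cos\omega=s\cos k$ and $0<k<\pi$. The upper sign describes a wave moving
down, and the lower sign a wave moving up. Put
\[
v=\frac{d\omega}{dk}=\frac{s\sin k}{\sin\omega},\qquad
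\beta=\frac{1-v}{1+v},
\]
both of which lie in $(0,1)$. From $\lambda z-s=-iz(1\mp v)\sin\omega$ and
$r^2=(1-v^2)\sin^2\omega$ we obtain
\begin{equation}\label{hband}
P=-z^{-1}\beta^{\mp1/2},\qquad |h|^2=\beta^{\mp1}.
\end{equation}

Now consider two particles, on qubits $m<m'$. A product
$\psi_1(m)\psi_2(m')$ of two waves satisfies every equation of motion in which
the particles pass through different vertices. When they pass through the same
vertex, the outgoing amplitude must be $\kappa$ times the incoming one. The
product violates this by $(z_1z_2)^j(\lambda_1\lambda_2)^tB_{12}$, where
\begin{equation}\label{B}
B_{12}=\lambda_1\lambda_2\frac{z_2}{z_1}P_2-\kappa P_1 .
\end{equation}
The Bethe combination
\begin{equation}\label{bethe}
B_{21}\,\psi_1(m)\psi_2(m')-B_{12}\,\psi_2(m)\psi_1(m')
\end{equation}
is therefore an exact bulk solution. The one-particle block of $w$ has
determinant $-1$, which implies
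\begin{equation}\label{diff}
B_{12}-B_{21}=-(1+\kappa)(P_1-P_2).
\end{equation}

Let waves $1$ and $2$ move down and up, at the same band frequency. By
(\ref{hband}) and (\ref{B}), their scattering phase is
\begin{equation}\label{S}
S=-\frac{B_{12}}{B_{21}}
=e^{-2ik}\,\frac{\kappa-\lambda^2\beta}{\lambda^2-\kappa\beta}.
\end{equation}
It has modulus one and is analytic in $k\in(0,\pi)$. Since $|P_1|\neq|P_2|$ and
$\kappa\neq-1$, Eq.~(\ref{diff}) shows that $S\neq-1$. Nor is $S$ identically
$1$. If $\kappa\neq1$, then $S=(\kappa+\beta)/(1+\kappa\beta)\neq1$ at
$k=\pi/2$. If $\kappa=1$, then $S\to-1$ as $k\to0$, because $\beta\to1$ and
$\lambda^2\to e^{-2i\omega_c}\neq1$. So $S=1$ only at isolated points.

We now fix the frequencies. The speed $v$ is analytic and nonconstant. We can
thus choose a band frequency $\omega_1<2\omega_c$ at which $v$ is rational and
$S\neq\pm1$. From here on, $v$, $\beta$ and $S$ refer to $\omega_1$. Next choose
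a rational $\omega_0$ with
\begin{equation}\label{choice}
\frac{2\omega_1-\omega_c}{3}<\omega_0<\omega_c,\qquad
e^{-2i\omega_0}\neq\kappa .
\end{equation}
Put $\delta=\omega_1-\omega_0$ and $\omega_l=\omega_0+l\delta$. Then
$\omega_0,\omega_{-1},\omega_{-2}$ all lie in the gap. Define
\[
K_*=\diag(1,h(\omega_0)),\qquad d=\phi'(\omega_0)>0 .
\]
For $\omega$ in the gap, let $\psi^\omega$ be the decaying wave at $t=0$,
restricted to the qubits $m\geq1$. It satisfies $\psi^\omega(1)=1$. The bound
state of $K_*$ is $\ket e=\psi^{\omega_0}/\|\psi^{\omega_0}\|$.

\

{\bf 3.2. Propagation, reflection and crossing.---}
Let $f$ be a $C^2$ envelope. For a band wave and a gap wave, respectively,
define
\begin{align}
\Psi[f]_t(j)&=\lambda^tz^j\Big[f(u)+\frac i\Lambda f'(u)\partial_\omega\Big]\xi,
\label{envband}\\
\Psi[f]_t(j)&=\lambda^t\Big[f(u)+\frac i\Lambda f'(u)\partial_\omega\Big]
(\xi z^j).\label{envgap}
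\end{align}
In (\ref{envband}) we set $u=(t\mp j/v)/\Lambda$ and take $f$ to be supported
on an interval of length one. In (\ref{envgap}) we set $u=t/\Lambda$.

For affine $f$, both formulas are linear combinations of the wave and its
$\omega$-derivative, so they solve (\ref{walk}) exactly. By Taylor's theorem, a
general $f$ violates (\ref{walk}) by $O(\Lambda^{-2}\|f''\|_\infty)$ at each
vertex. In the band this occurs at $O(\Lambda)$ vertices per layer. In the gap
the bound carries the summable factor $(1+j)z^j$. The same comparison with an
affine envelope gives
\begin{equation}\label{bv}
\begin{split}
q_t(0)&=\lambda^tf,\\
p_{t+1}(1)&=\lambda^t\Big[hf+\frac i\Lambda(\partial_\omega h)f'\Big]
+O\Big(\frac{\|f''\|_\infty}{\Lambda^2}\Big),
\end{split}
\end{equation}
where $f$ and $f'$ are evaluated at $t/\Lambda$.

Let $F$ be the function proportional to $(1-4u^2)^3$ on $[-\frac12,\frac12]$
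and zero elsewhere, with $F\geq0$ and $\int F^2=1$. We also write $F$ for its
translates. A {\it packet} is (\ref{envband}) at frequency $\omega_1$ with
$f=\Lambda^{-1/2}F$. It has length $v\Lambda$, speed $v$ and norm $\Theta(1)$.
Its bulk residual is $O(\Lambda^{-2})$.

{\it Reflection.} The bottom condition is $q_{t+1}(N-1)=e^{i\theta}p_t(N)$. It
is satisfied by the downward wave plus $c$ times the upward wave, where
\[
c=z^{2N}\,\frac{e^{i\theta}P-\lambda/z}{\lambda z-e^{i\theta}/P}
\]
and $z,P$ belong to the downward wave. Since $|P|\neq1$, the number $c$ is
finite and nonzero. Form the same combination of two packets whose envelopes
agree at $j=N$. Its boundary residual is $O(\Lambda^{-3/2})$. Over $O(\Lambda)$
layers, a downward packet thus becomes $c$ times an upward packet, with error
$O(\Lambda^{-1/2})$.

{\it Crossing.} For packets $\psi^\downarrow$ and $\psi^\uparrow$ take the
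trial state
\[
\psi^\downarrow(m)\psi^\uparrow(m')+S\,\psi^\uparrow(m)\psi^\downarrow(m'),
\qquad m<m' .
\]
Only the first term is present before the packets meet, and only the second
after they separate. Pairs at different vertices contribute $O(\Lambda^{-2})$
to the residual. On the legs of one vertex, each packet equals an
$O(\Lambda^{-1/2})$ multiple of its wave, up to $O(\Lambda^{-3/2})$. By
(\ref{S}) the leading terms cancel in the same-vertex equation. This leaves
$O(\Lambda^{-2})$ at each of $O(\Lambda)$ vertices, and so a residual
$O(\Lambda^{-3/2})$. The packets therefore pass through each other and acquire
the phase $S$, with error $O(\Lambda^{-1/2})$.

\

{\bf 3.3. Absorption and emission.---}
We now show that diagonal weights $K_t=K_*+O(\Lambda^{-1/3})$ can convert an
upward packet into the bound state, or the bound state into a downward packet,
with error $O(\Lambda^{-1/6})$. We first construct the trajectory and then read
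off the weights from it.

Take the sum of four terms $\Psi[f_l]$, at the frequencies $\omega_l$ with
$l=1,0,-1,-2$. The band term $l=1$ moves up for absorption and down for
emission. Put $g_l=h(\omega_l)/h(\omega_0)$. By (\ref{hgap}), $g_{-1}$ and
$g_{-2}$ are phases different from $1$. By (\ref{hband}), $|g_1|<1$ for
absorption and $|g_1|>1$ for emission.

Set $\eta=\Lambda^{-1/6}$ and define $f_0>0$ by
\[
f_0(u)^2=\eta^2+\int_{-\infty}^uF^2\quad\text{or}\quad
f_0(u)^2=\eta^2+\int_u^{\infty}F^2
\]
for absorption and emission, respectively. Define $f_1\geq0$, $f_{-1}$ and
$f_{-2}$ successively by
\begin{align}
2d\,f_0f_0'/\Lambda+(|g_1|^2-1)f_1^2&=0,\label{c0}\\
(g_1-1)f_1+(\bar g_{-1}-1)\bar f_{-1}&=0,\label{c1}\\
(g_1\bar g_{-1}-1)f_1\bar f_{-1}+(\bar g_{-2}-1)f_0\bar f_{-2}&=0.\label{c2}
\end{align}
In both cases $f_1$ is a positive constant times $\Lambda^{-1/2}F$, so the band
term is a multiple of a packet. Also, $f_{-1}$ is a constant times $f_1$, and
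$f_{-2}$ is a constant times $F^2/(\Lambda f_0)$.

Since $f_0\geq\eta$, we have $f_0'=O(\eta^{-1})$ and $f_0''=O(\eta^{-3})$. The
derivative of $f_{-2}$ of order $i\leq2$ is $O(\Lambda^{-1}\eta^{-1-2i})$. By
Section 3.2, the bulk residual is $O(\Lambda^{-3/2})$.

It remains to meet the top condition. Let $E=e^{-i\delta t}$,
$y=e^{i\omega_0t}q_t(0)$ and $x=e^{i\omega_0t}p_{t+1}(1)/h(\omega_0)$. At
$\omega_0$ we have $\partial_\omega h=-idh$, so (\ref{bv}) gives
\[
y=\sum_lf_lE^l,\qquad
x=\frac{d}{\Lambda}f_0'+\sum_lg_lf_lE^l+O(\Lambda^{-3/2}).
\]
Here $f_{\pm1}=O(\Lambda^{-1/2})$, while $f_0'/\Lambda$ and $f_{-2}$ are
$O(\Lambda^{-5/6})$. Denote the left sides of (\ref{c0})--(\ref{c2}) by
$R_0,R_1,R_2$. Expanding, and using $|g_{-1}|=1$, we find
\[
|x|^2-|y|^2=R_0+2\,{\rm Re}\,(f_0R_1E+R_2E^2)+O(\Lambda^{-4/3}).
\]
All three $R_i$ vanish, and $|y|\geq\eta/2$ for large $\Lambda$. Hence
$|x|-|y|=O(\Lambda^{-7/6})$. We choose
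\begin{equation}\label{control}
K_t=K_*\,D\big(\arg(x/y)\big).
\end{equation}
The boundary residual is then $\big||x|-|y|\big|$, and the error over
$O(\Lambda)$ layers is $O(\Lambda^{-1/6})$. Moreover
$x/y=1+O(\Lambda^{-1/2}/\eta)$, so $K_t=K_*+O(\Lambda^{-1/3})$.

Before absorption, the trial state is the incoming packet plus a bound
component of norm $O(\eta)$. Afterwards it is
$\sqrt{1+\eta^2}\,e^{-i\omega_0t}\psi^{\omega_0}$ at even times $t$. For
emission the order is reversed and the packet is outgoing. Dropping the
$O(\eta)$ component proves the claim. The vacuum is unchanged in both
processes, since the weights (\ref{control}) fix $\ket0$.

\

{\bf 3.4. The bound state as a qubit.---}
Next we show that weights $K_t=K_*+O(\Lambda^{-1})$ can perform any $SU(2)$
rotation on the span of $\ket\vac$ and $e^{-i\omega_0t}\ket e$, in $2\Lambda$
layers and with error $O(\Lambda^{-1})$. The difficulty is that a drive which
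creates one particle might also create a second one.

Let $U_*$ be two layers on the half line with top weight $K_*$, and let
$V=e^{2i\omega_0\nu}U_*$. Then $V$ fixes $\ket\vac$ and $\ket e$. Let $\Pi$
project onto their span. On qubit $1$ put
$H=\zeta\sigma^++\bar\zeta\sigma^-$ with $|\zeta|=1$, and choose
\begin{equation}\label{rabi}
K_t=K_*\,D(-\omega_0t)\,e^{i\Omega H}D(\omega_0t).
\end{equation}
In the frame rotating with $e^{-i\omega_0t\nu}$, two layers act as
$Ve^{i\Omega H}$. We claim that there is a linear map $Y=Y\Pi$, with
exponentially localized range, such that
\begin{equation}\label{Y}
(I-V)Y=(I-\Pi)H\Pi .
\end{equation}
To prove this we must find localized preimages under $I-V$ of the two vectors
$(I-\Pi)\sigma^+\ket\vac$ and $\sigma^+\ket e$. Write
$\psi=\psi^{\omega_0}$ and $\rho(\omega)=h(\omega)/h(\omega_0)-1$. Let a dot
denote $\partial_\omega$ at $\omega_0$, so that $\dot\rho=-id$.

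The wave $\psi^\omega$ requires the top phase $h(\omega)$. We can use $K_*$
instead if we first multiply its amplitude on qubit $1$ by $1+\rho$. That is,
\[
U_*\big(\psi^\omega+\rho\,\sigma^+\ket\vac\big)=e^{-2i\omega}\psi^\omega .
\]
Differentiation gives
\[
(I-V)\big(\dot\psi-id\,\sigma^+\ket\vac\big)=-id\,\sigma^+\ket\vac+2i\psi .
\]
The range of $I-V$ is orthogonal to that of $\Pi$. The right side thus equals
$-id(I-\Pi)\sigma^+\ket\vac$, which gives the first preimage.

For the second, let $\Phi^\omega$ be the Bethe state (\ref{bethe}) with
$\psi_1=\psi^\omega$ and $\psi_2=\psi$. Only its first term needs a correction
at $m=1$, so
\[
U_*\big(\Phi^\omega+\rho\,B_{21}\,\sigma^+\psi\big)
=e^{-2i(\omega+\omega_0)}\Phi^\omega .
\]
At $\omega=\omega_0$ the two waves coincide. Hence $\Phi^{\omega_0}=0$, and
$B_{21}$ takes the value $B=P(e^{-2i\omega_0}-\kappa)$, which is nonzero by
(\ref{choice}). Differentiation now gives
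\begin{equation}\label{blockade}
(I-V)\big(\dot\Phi-idB\,\sigma^+\psi\big)=-idB\,\sigma^+\psi .
\end{equation}
Both $\dot\psi$ and $\dot\Phi$ are decaying exponentials with at most linear
prefactors. This proves (\ref{Y}).

Put $J=\Pi+i\Omega(Y-H\Pi)$. By (\ref{Y}), both $Ve^{i\Omega H}J$ and
$Je^{i\Omega\Pi H\Pi}$ equal $\Pi+i\Omega VY+O(\Omega^2)$. The trial maps
$Je^{im\Omega\Pi H\Pi}$, for $m=0,1,\dots$, thus have residual $O(\Omega^2)$
per pair of layers. At odd times we use their exact images under the preceding
layer. Furthermore $J=\Pi+O(\Omega)$ and
\[
\Pi H\Pi=\|\psi\|^{-1}\big(\zeta\ket e\bra\vac+\bar\zeta\ket\vac\bra e\big).
\]
With $\Omega=O(1/\Lambda)$, we obtain in $2\Lambda/3$ layers any rotation about
the $x$ or $y$ axis, with error $O(1/\Lambda)$. Three such rotations give any
element of $SU(2)$.

\

{\bf 3.5. BQP-completeness for general weights.---}
Take the instance of Section 2.2 for the phase $S$ fixed in Section 3.1. Call
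it the coarse circuit, and let it have $n$ qubits and $M'$ layers. Choose a
multiple $\Lambda\geq n^6$ of $6$ such that $v\Lambda$ is an even integer. Put
\[
j_a=(8a-2)v\Lambda,\qquad N=j_n,\qquad M=8\Lambda M' .
\]
Coarse qubit $a\in\{1,\dots,n\}$ is assigned the lattice qubits $m\geq1$ with
$j_{a-1}<m\leq j_a$. Coarse layer $T$ is assigned the $8\Lambda$ layers that
start at $t=8\Lambda T$.

At these starting times we encode $\ket0$ by the vacuum, and $\ket1$ by a
normalized packet centered at $(8a-6)v\Lambda$. The packet moves down if coarse
site $a$ is active in layer $T$, and up if coarse site $a-1$ is active. All
packets with a given direction use the same carrier $z^j\lambda^t$. At these
times they are translates of each other up to a phase, so they have the same
normalization constant.

In each coarse layer the lattice splits into cells, one for each active coarse
site, consisting of the qubits on which that site acts. We use the following
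consequence of unitarity: if a unit vector evolves into $c'$ times a unit
vector with error $\epsilon$, then $c'$ may be replaced by $c'/|c'|$ at a
further cost $\epsilon$.

In a bulk cell, each packet travels to the position of the other coarse qubit.
If both are present they acquire the phase $S$. This is the gate (\ref{swap}).

In the bottom cell, the packet returns with the known phase $c/|c|$. Section
2.2 allows any bottom phase, and the size of the coarse circuit does not depend
on it.

In the top cell, the center of the packet reaches the boundary after $2\Lambda$
layers. We use the first $3\Lambda$ layers for absorption, the next $2\Lambda$
for the rotation prescribed by the coarse circuit, and the last $3\Lambda$ for
emission. The emission is centered at layer $6\Lambda$, so the new packet ends
at $j=2v\Lambda$, as required. In coarse layers without a top cell we set
$K_t=K_*$.

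Every cell thus has a trial trajectory of linear maps which implements its
coarse gate with error $O(\Lambda^{-1/6})$ in operator norm. These maps have
norm at most $1+O(\Lambda^{-1/6})$. We cut off the decaying components in the
top cell at $j=v\Lambda$, at an exponentially small cost. All trial states are
then in the vacuum near the borders between cells, and the gates across those
borders act trivially on them. The tensor product of the trial maps is
therefore a trial trajectory for the whole lattice, also for entangled coarse
states. By telescoping, its residual is at most
$(1+O(\Lambda^{-1/6}))^n=O(1)$ times the sum of the cell residuals.

The encoded coarse vacuum is the lattice vacuum. Hence
\begin{equation}
|\Z|=|\Z_{\rm coarse}|+O\big(nM'\Lambda^{-1/6}\big).
\end{equation}
A suitable $\Lambda=O((nM')^6)$ makes the last term smaller than $0.05$. The
weights (\ref{control}) and (\ref{rabi}) are explicit and can be computed in
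polynomial time. Rounding them to precision $1/(20MN)$ changes $\Z$ by at most
$0.05$. Together with Section 2.2, this reduces the BQP-hard problem for
${\cal Q}$ to ours in polynomial time.

Finally, $N\leq8n\Lambda\leq8\Lambda^{7/6}$. So
$\|K_t-K_*\|=O(\Lambda^{-1/3})=O(N^{-2/7})$, which is below $N^{-1/4}$ once
$\Lambda$ exceeds a constant. This completes the proof of the theorem.

\

{\bf 4. Summary and outlook.---}
We have (i) classified the homogeneous unitary 6VM with a field on one boundary
into simulable and BQP-complete cases, and (ii) given explicit single-qubit
controls that make each hard case a universal quantum computer.

Regarding (i), the theorem separates two kinds of solvability. Free-fermion
solvability gives a classical algorithm for every boundary field. Unless
quantum computation can be simulated classically, Yang-Baxter integrability
does not, even when all vertices are identical and the field is almost
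constant.

Three features of the hard instances should be kept in mind. The field varies
along the boundary. It has a weak transverse component, so particle number is
not conserved on the top edges. Its values are specified to inverse polynomial
precision and do not come from a fixed finite set. We have not determined the
complexity when any of these features is removed and general left and right
boundary spins are allowed. The weights are also complex, as in \cite{VDRB},
and we make no claim about positive weights.

Regarding (ii), the overhead is a polynomial of high degree, which we have not
tried to optimize. The proof needs a stationary vacuum and exact information
about one and two particles only. A natural next case is the interacting
eight-vertex model, where the state $\ket{0\cdots0}$ is no longer stationary.

\end{document}
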